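\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\bR^d}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Hardy's principle for metaplectic operators]{A short proof of Hardy's uncertainty principle for metaplectic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy's uncertainty principle limits the simultaneous Gaussian decay of a function and of its Fourier transform. Cordero, Giacchi and Malinnikova extended it to metaplectic operators $\hat S$, which include the propagators of Schr\"odinger equations with quadratic Hamiltonians. We give a short proof of their theorem by working with the densities $|f|^2$ and $|\hat Sf|^2$. The proof has three features: (1) it uses no integral representation or factorization of $\hat S$, only the relation that defines it; (2) a single Cauchy--Schwarz inequality gives both the sharp threshold and the form of the extremal functions; (3) it does not presuppose Hardy's theorem, and needs only the one-variable Phragm\'en--Lindel\"of principle in its place.
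\end{abstract}

\maketitle

\section{Introduction}

A non-zero function and its Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$ cannot both decay faster than $e^{-\pi|x|^2}$. The precise statement is due to Hardy \cite{Hardy} on the line, and to Sitaram, Sundari and Thangavelu \cite{SST} in higher dimension.

\begin{theorem}\label{classical}
Let $a,b>0$, and let $f\in L^2(\rd)$ satisfy $|f(x)|\lesssim e^{-\pi a|x|^2}$ and $|\hat f(\xi)|\lesssim e^{-\pi b|\xi|^2}$. Then $f=0$ if $ab>1$, and $f$ is a multiple of $e^{-\pi a|x|^2}$ if $ab=1$.
\end{theorem}

De Gosson and Luef \cite{GL} replaced $a$ and $b$ by positive-definite matrices. One may also replace the Fourier transform by a metaplectic operator, that is, by a unitary operator $\hat S$ which acts on time-frequency shifts through a symplectic matrix
\begin{equation}\label{blockS}
S=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad A,B,C,D\in\bR^{d\times d}.
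\end{equation}
For invertible $B$ the operator is a Fourier transform up to chirps and a rescaling, and Hardy's principle for this case is in Dias, de Gosson and Prata \cite{DGP}. For arbitrary $B\neq0$, Cordero, Giacchi and Malinnikova proved the following result \cite[Theorem 1.5]{CGM}, in which $R(B)$ is the range of $B$.

\begin{theorem}\label{intro}
Let $\hat S$ be a metaplectic operator with $B\neq0$, and let $M,N$ be positive-semidefinite matrices with $\ker(M)=\ker(B)$ and $R(N)=R(B)$. Suppose that $f\in L^2(\rd)$ satisfies
\[
|f(x)|\lesssim e^{-\pi Mx\cdot x},\qquad |\hat Sf(\xi)|\lesssim e^{-\pi N\xi\cdot\xi}
\]
almost everywhere. If $MB^TNB$ has an eigenvalue larger than $1$, then $f=0$.
\end{theorem}

Their main theorem \cite[Theorem 4.2]{CGM} is stronger. It lets the constants depend arbitrarily on the transversal variables, and it identifies $f$ in the critical case. We prove this full version as Theorem \ref{main}.

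The proof in \cite{CGM} starts from the integral formula of ter Morsche and Oonincx \cite{MO}. With a series of relations between the kernels and ranges of the blocks, the formula is rewritten as a Fourier transform on affine subspaces, and the matrix version of Theorem \ref{classical} is applied on each of them. Later work on other uncertainty principles follows the same strategy \cite{CGP,GOT}, and an integral formula also underlies the one-dimensional extension to the oscillator semigroup \cite{CGM2}. Gr\"ochenig and Shafkulovska \cite{GS} obtain a supercritical Hardy theorem for the pair $(f,\hat Sf)$ by another route, from the pre-Iwasawa decomposition of $S$ and further matrix factorizations. All these arguments first bring $\hat S$ to an explicit form and then invoke an uncertainty principle for that form.

We do not compute $\hat S$ at all. Write $\Phi_f(\zeta)=\int|f(x)|^2e^{2\pi i\zeta\cdot x}dx$. The definition of $\hat S$ and the Cauchy--Schwarz inequality give
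\begin{equation}\label{key}
|\Phi_{\hat Sf}(w)|\leq e^{-\pi v\cdot B^Tw}\sqrt{\Phi_f(iv)\,\Phi_f(-iv)},\qquad v,w\in\rd .
\end{equation}
The rank of $B$ plays no role here. The decay of $\hat Sf$ makes $\varphi(z)=\Phi_{\hat Sf}(zw)$ an entire function of controlled growth, and by \eqref{key} the decay of $f$ makes it small on the real axis. Beyond the threshold this forces $\varphi(0)=\|f\|_2^2$ to vanish, so one pair of directions $v,w$ is enough. At the threshold \eqref{key} becomes an equality, and the equality case of Cauchy--Schwarz determines $f$.

Several ingredients are known. Lemma \ref{entire} is the classical lemma behind Hardy's theorem. The identification of $\Phi_{\hat Sf}$ with a restriction of the ambiguity function of $f$ is standard, and is used for phase retrieval in \cite{Jaming}. The proof of \eqref{key} is an exponentiated form of the usual proof of Heisenberg's inequality; for other uncertainty relations involving $\Phi_f$, see \cite{UH,RTW}. Hardy's principle has been studied through quadratic expressions in $f$ in \cite{GZ,BDJ,Knutsen}, and the passage to one variable recalls the use of the Radon transform in \cite{SST}. Our contribution is the deduction of the theorem of \cite{CGM} from \eqref{key} and its equality case.

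\medskip
{\bf Outline.} Section \ref{sec:prelim} fixes the notation. Section \ref{sec:ineq} proves \eqref{key} and Hardy's principle for one pair of directions. Section \ref{sec:HUP} contains the main theorem and its proof, and Section \ref{sec:dyn} the consequences for Schr\"odinger evolutions. The Appendix recalls the proof of Lemma \ref{entire}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $x\cdot y=x^Ty$, also for complex vectors, and $\langle f,g\rangle=\int f\bar g$. Subspaces of $\rd$ carry Lebesgue measure, which on $\{0\}$ is the unit mass. If $B^+$ is the Moore--Penrose inverse of $B$, then $BB^+$ and $B^+B$ are the orthogonal projections onto $R(B)$ and $\ker(B)^\perp=R(B^T)$.

\subsection{The symplectic group}
The matrix \eqref{blockS} is symplectic if its inverse is $\left(\begin{smallmatrix}D^T&-B^T\\-C^T&A^T\end{smallmatrix}\right)$. Multiplying the two matrices in either order gives
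\begin{equation}\label{rel}
D^TB=B^TD,\quad D^TA=I+B^TC,\quad AB^T=BA^T,\quad AD^T=I+BC^T.
\end{equation}
Let $K=\ker(B)$ and let $\Pi$ be the orthogonal projection onto $K$. Since $\Pi B^T=0$, the first two relations give
\begin{equation}\label{Pi}
\Pi D^TB=0,\qquad \Pi D^TA=\Pi .
\end{equation}
Thus $\Pi D^T$ maps $\rd$ onto $K$, and by counting dimensions its kernel is $R(B)$. As $\Pi D^TAk=k$ for $k\in K$, we also obtain the decompositions used in \cite{CGM}:
\begin{equation}\label{dec}
\rd=K^\perp\oplus D^TA(K)=R(B)\oplus A(K).
\end{equation}

\subsection{Metaplectic operators}
For $y,\eta\in\rd$ let $\rho(y,\eta)f(x)=e^{2\pi i\eta\cdot(x-y/2)}f(x-y)$. A metaplectic operator with projection $S$ is a unitary operator $\hat S$ on $L^2(\rd)$ such that
\begin{equation}\label{cov}
\hat S\rho(z)=\rho(Sz)\hat S,\qquad z\in\bR^{2d};
\end{equation}
see \cite[Chapter 4]{Folland}. Then $\hat S^{-1}$ is metaplectic with projection $S^{-1}$. The definition in \cite{CGM}, by covariance of the Wigner distribution $W(f,g)$, is equivalent, because $z\mapsto\langle\rho(z)f,g\rangle$ is the symplectic Fourier transform of $W(f,g)$.

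\subsection{Entire functions}
The following classical lemma is proved in the Appendix.

\begin{lemma}\label{entire}
Let $\varphi$ be entire, with $|\varphi(t+is)|\lesssim e^{\pi s^2/2}$ and $|\varphi(t)|\lesssim e^{-\pi t^2/2}$ for $s,t\in\bR$. Then $\varphi(z)=\varphi(0)e^{-\pi z^2/2}$.
\end{lemma}

\section{An inequality for $|\hat Sf|^2$}\label{sec:ineq}

In this section $\hat S$ is any metaplectic operator. Recall that
\[
\Phi_f(\zeta)=\int_{\rd}|f(x)|^2e^{2\pi i\zeta\cdot x}dx,\qquad \zeta\in\bC^d,
\]
whenever the integral converges absolutely.

\subsection{An exponential form of Heisenberg's inequality}

\begin{lemma}\label{CS}
Let $f\in L^2(\rd)$ and $v,w\in\rd$, with $\Phi_f(\pm iv)<\infty$. Then \eqref{key} holds. Put $y=B^Tw$. If the three numbers $\Phi_{\hat Sf}(w)$ and $e^{-\pi v\cdot y}\Phi_f(\pm iv)$ are equal, then
\begin{equation}\label{shift}
f(x+y)=e^{-\pi(v+iA^Tw)\cdot(2x+y)}f(x)\qquad\text{for a.e. }x\in\rd.
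\end{equation}
\end{lemma}

\begin{proof}
Let $f_\pm(x)=f(x\pm y/2)\,e^{\pm\pi(v+iA^Tw)\cdot x}$. A change of variables gives
\[
\|f_\pm\|_2^2=e^{-\pi v\cdot y}\Phi_f(\mp iv).
\]
Since $S^{-1}(0,w)=(-y,A^Tw)$, relation \eqref{cov} gives
\begin{align*}
\Phi_{\hat Sf}(w)&=\langle\rho(0,w)\hat Sf,\hat Sf\rangle=\langle\rho(-y,A^Tw)f,f\rangle\\
&=\int_{\rd}f(x+y/2)\overline{f(x-y/2)}\,e^{2\pi iA^Tw\cdot x}dx=\langle f_+,f_-\rangle .
\end{align*}
So \eqref{key} is the Cauchy--Schwarz inequality for $f_+$ and $f_-$. If the three numbers are equal, then $\|f_+-f_-\|_2^2=0$, and $f_+(x+y/2)=f_-(x+y/2)$ is \eqref{shift}.
\end{proof}

\subsection{Hardy's principle for one pair of directions}

\begin{proposition}\label{pair}
Let $f\in L^2(\rd)\setminus\{0\}$ and $v,w\in\rd$ satisfy
\begin{equation}\label{moments}
\Phi_f(isv)\lesssim e^{\pi s^2/2},\qquad \Phi_{\hat Sf}(isw)\lesssim e^{\pi s^2/2},\qquad s\in\bR.
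\end{equation}
Then $\kappa:=v\cdot B^Tw\leq1$. If $\kappa=1$, then
\begin{equation}\label{gauss}
\Phi_f(zv)=\Phi_{\hat Sf}(zw)=\|f\|_2^2\,e^{-\pi z^2/2},\qquad z\in\bC,
\end{equation}
and \eqref{shift} holds for the pair $(tv,tw)$, for every $t\in\bR$.
\end{proposition}

\begin{proof}
Assume $\kappa\geq1$. By \eqref{moments}, $\varphi(z)=\Phi_{\hat Sf}(zw)$ is entire and $|\varphi(t+is)|\leq\varphi(is)\lesssim e^{\pi s^2/2}$. Inequality \eqref{key} for the pair $(tv,tw)$ gives
\begin{equation}\label{real}
|\varphi(t)|\lesssim e^{-\pi\kappa t^2+\pi t^2/2}\leq e^{-\pi t^2/2},\qquad t\in\bR.
\end{equation}
By Lemma \ref{entire}, $\varphi(z)=\|f\|_2^2e^{-\pi z^2/2}$. Since $f\neq0$, \eqref{real} now forces $\kappa=1$.

The upper right block of $S^{-1}$ is $-B^T$, so replacing $(\hat S,f,v,w)$ by $(\hat S^{-1},\hat Sf,-w,v)$ preserves both \eqref{moments} and $\kappa$. This yields the other half of \eqref{gauss}. For the pair $(tv,tw)$, the three numbers in Lemma \ref{CS} are then all equal to $\|f\|_2^2e^{-\pi t^2/2}$.
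\end{proof}

\section{The uncertainty principle}\label{sec:HUP}

\subsection{Formulation of the main result}
Fix any complements $\cL_1$ of $K^\perp$ and $\cL_2$ of $R(B)$. Let $P$ be the projection onto $K^\perp$ along $\cL_1$, and $Q$ the projection onto $R(B)$ along $\cL_2$. We write $x=x_1+x_2$ with $x_1=Px$, and $\xi=\xi_1+\xi_2$ with $\xi_1=Q\xi$.

\begin{theorem}\label{main}
Let $\hat S$ be a metaplectic operator with $r=\operatorname{rank}(B)\geq1$, and let $M,N$ be positive-semidefinite matrices with $\ker(M)=\ker(B)$ and $R(N)=R(B)$. Suppose that $f\in L^2(\rd)\setminus\{0\}$ satisfies, almost everywhere,
\begin{equation}\label{decay}
|f(x)|\leq\alpha(x_2)e^{-\pi Mx_1\cdot x_1},\qquad |\hat Sf(\xi)|\leq\beta(\xi_2)e^{-\pi N\xi_1\cdot\xi_1},
\end{equation}
where $\alpha$ and $\beta$ are measurable and finite almost everywhere. Then $MB^TNB$ has $r$ non-zero eigenvalues $\lambda_1,\dots,\lambda_r$, counted with multiplicity, and:
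\begin{itemize}
\item[$(i)$] $0<\lambda_j\leq1$ for every $j$.
\item[$(ii)$] If $\lambda_1=\dots=\lambda_r=1$, there is $\gamma\in L^2(\cL_1)$ such that, almost everywhere,
\begin{equation}\label{extremal}
f(x)=\gamma(x_2)\,e^{-\pi(M+iB^+A)x_1\cdot x_1}\,e^{-2\pi iB^+QAx_2\cdot x_1}.
\end{equation}
\end{itemize}
\end{theorem}

Theorem \ref{intro} is the case $\cL_1=K$, $\cL_2=R(B)^\perp$, with $\alpha$ and $\beta$ constant. Theorem 4.2 of \cite{CGM} is the case of the complements in \eqref{dec}. There $x_2=D^TAk$ with $k\in K$, and $Ax_2=Ak+BC^TAk$ by \eqref{rel}. Hence $QAx_2=BC^TAk$, and \eqref{extremal} becomes
\begin{equation}\label{extremalCGM}
f(x_1+D^TAk)=\tilde\gamma(k)\,e^{-\pi(M+iB^+A)x_1\cdot x_1}\,e^{-2\pi iC^TAk\cdot x_1},\qquad\tilde\gamma\in L^2(K).
\end{equation}
The arXiv version of \cite{CGM} prints the last exponent with the opposite sign. Example \ref{sign} shows that this is a misprint.

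\subsection{Proof of the main result}
We first make $\alpha$ and $\beta$ square integrable, and then apply Proposition \ref{pair} to directions built from an eigenvector.

\medskip\noindent
{\bf Step 1: reduction to $\alpha,\beta\in L^2$.} For every bounded Borel function $\chi$ on $K$,
\begin{equation}\label{weight}
\hat S\big(\chi(\Pi\,\cdot)f\big)=\chi(\Pi D^T\cdot)\,\hat Sf .
\end{equation}
Indeed, for $\chi(k)=e^{2\pi i\eta\cdot k}$ with $\eta\in K$ this is \eqref{cov}, because $S(0,\eta)=(0,D\eta)$. So, for any $g\in L^2(\rd)$, the images of the complex measures $f\bar g\,dx$ under $\Pi$ and $\hat Sf\,\overline{\hat Sg}\,d\xi$ under $\Pi D^T$ have the same Fourier transform. They therefore coincide, and integrating $\chi$ against them gives \eqref{weight}.

The maps $\Pi$ and $\Pi D^T$ are onto $K$ and have kernels $K^\perp$ and $R(B)$. Hence, up to null sets, $\alpha(x_2)=a(\Pi x)$ and $\beta(\xi_2)=b(\Pi D^T\xi)$ for Borel functions $a,b:K\to[0,\infty)$. Multiply $f$ by $\chi(\Pi x)$, where
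\[
\chi(k)=\frac{e^{-|k|^2}}{1+a(k)+b(k)} .
\]
This factor is a positive function of $x_2$, so it affects neither $f\neq0$ nor the form \eqref{extremal}. By \eqref{weight}, the new function satisfies \eqref{decay} with $\alpha\in L^2(\cL_1)$ and $\beta\in L^2(\cL_2)$, which we assume from now on.

\medskip\noindent
{\bf Step 2: proof of $(i)$.} The matrices $M$ and $N$ are positive-definite on $K^\perp$ and $R(B)$ respectively, and $BM$ maps $K^\perp$ injectively into $R(B)$. The matrix $T=B^TNBM$ has range in $K^\perp$, and
\[
MTy\cdot\tilde y=NBMy\cdot BM\tilde y,\qquad y,\tilde y\in K^\perp .
\]
So $T$ is self-adjoint and positive-definite on $K^\perp$ for the inner product $My\cdot\tilde y$. Its $r$ eigenvalues on $K^\perp$ are the non-zero eigenvalues of $T$, and hence of $T^T=MB^TNB$.

Let $y\in K^\perp$ satisfy $Ty=\lambda y$ and $My\cdot y=1$. Then $y'=\lambda^{-1/2}BMy\in R(B)$ satisfies $Ny'\cdot y'=1$. Put
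\[
v=P^TMy,\qquad w=Q^TNy',
\]
so that $v\cdot x=My\cdot x_1$ and $w\cdot\xi=Ny'\cdot\xi_1$. By \eqref{decay}, completing the square,
\[
\Phi_f(isv)\lesssim\|\alpha\|_2^2\,e^{\pi s^2/2}\int_{K^\perp}e^{-2\pi M(x_1+sy/2)\cdot(x_1+sy/2)}dx_1\lesssim e^{\pi s^2/2}.
\]
In the same way $\Phi_{\hat Sf}(isw)\lesssim e^{\pi s^2/2}$. Since $QB=B$, we have $B^Tw=B^TNy'=\lambda^{1/2}y$, and so $v\cdot B^Tw=\lambda^{1/2}$. Proposition \ref{pair} gives $\lambda\leq1$.

\medskip\noindent
{\bf Step 3: proof of $(ii)$.} Now $T$ is the identity on $K^\perp$. By Step 2 and Proposition \ref{pair}, \eqref{shift} holds for every $y\in K^\perp$, with $v=P^TMy$ and $w=Q^TNBMy$. Since $w=Q^Tw$ and $B^Tw=y$,
\[
w\cdot Ax=w\cdot QAx=w\cdot BB^+QAx=B^+QAx\cdot y .
\]
With $Z=MP+iB^+QA$, equation \eqref{shift} therefore reads
\begin{equation}\label{shiftZ}
f(x+y)=e^{-\pi Z(2x+y)\cdot y}f(x)\qquad\text{for a.e. }x,\quad y\in K^\perp .
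\end{equation}
The form $Z\tilde y\cdot y$ is symmetric on $K^\perp$: if $\tilde w$ corresponds to $\tilde y$, it equals $M\tilde y\cdot y+iw\cdot AB^T\tilde w$, and $AB^T$ is symmetric. It follows that
\[
G(x)=e^{-\pi Z(x_1+2x_2)\cdot x_1}
\]
also satisfies \eqref{shiftZ}. Thus $f/G$ is invariant under each translation in $K^\perp$, and by Fubini's theorem it agrees almost everywhere with a function $\gamma(x_2)$.

Finally, $Ax_1\in R(AB^T)\subseteq R(B)$, so $Zx_1=(M+iB^+A)x_1$, while $Zx_2=iB^+QAx_2$. Hence $f=\gamma G$ is \eqref{extremal}. For the original $f$ we have $|f(x)|=|\gamma(x_2)|e^{-\pi Mx_1\cdot x_1}$, so $f\in L^2(\rd)$ implies $\gamma\in L^2(\cL_1)$. \qed

\subsection{An example in the critical case}

\begin{example}\label{sign}
Let $d=2$, $A=I$, $B=M=N=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, $C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $D=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Up to a constant phase,
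\[
\hat Sf(p,q)=e^{2\pi ipq}\int_{\bR}f(p,t)e^{i\pi(q-t)^2}dt .
\]
For $k=(p,0)\in K$ we have $Ak=(p,0)$, $D^TAk=(p,p)$ and $C^TAk=(0,p)$. The function $f(p,t)=e^{-\pi p^2-\pi(t-p)^2-i\pi t^2}$ has $|\hat Sf(p,q)|=e^{-\pi p^2-\pi q^2}$. It therefore satisfies \eqref{decay} for the complements in \eqref{dec}, with $\lambda_1=1$. Moreover
\[
f(p,p+t)=e^{-\pi(1+i)p^2}e^{-\pi(1+i)t^2}e^{-2\pi ipt},
\]
which confirms the sign in \eqref{extremalCGM}.
\end{example}

\section{Dynamical versions of Hardy's uncertainty principle}\label{sec:dyn}

Let $H$ be a real quadratic form on $\bR^{2d}$, with Weyl quantization $H^w$ and Hamiltonian flow $S_t$, and let $B_t$ be the upper right block of $S_t$. The solution of
\[
\frac{i}{2\pi}\partial_tu=H^wu,\qquad u(\cdot,0)=u_0\in L^2(\rd),
\]
is $u(\cdot,t)=\hat S_tu_0$, where $\hat S_t$ is metaplectic with projection $S_t$ \cite[Chapter 15]{Gosson}. Theorem \ref{main} for $\hat S_{t_1}$ is thus the dynamical principle \cite[Theorem 5.2]{CGM}. Proposition \ref{pair} also gives a statement of Cowling--Price type \cite{CP}, in which decay is required in a single direction at each time.

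\begin{corollary}
Let $v,w\in\rd$ satisfy $|B_{t_1}v\cdot w|\geq1$. If $e^{\pi(v\cdot x)^2}u_0(x)$ and $e^{\pi(w\cdot x)^2}u(x,t_1)$ belong to $L^2(\rd)$, then $u_0=0$.
\end{corollary}

\begin{proof}
Changing the sign of $w$ if necessary, we have $\kappa=B_{t_1}v\cdot w\geq1$. The inequality $-2\pi s\tau\leq2\pi\tau^2+\pi s^2/2$ gives \eqref{moments} for $f=u_0$. If $u_0\neq0$, then \eqref{gauss} holds, so the image of $|u_0|^2dx$ under $x\mapsto v\cdot x$ is a positive multiple of $e^{-2\pi\tau^2}d\tau$. But then $\int e^{2\pi(v\cdot x)^2}|u_0|^2dx=\infty$, a contradiction.
\end{proof}

\appendix
\section{Proof of Lemma \ref{entire}}

The argument is standard; compare \cite{Hardy} and \cite[Chapter 4]{SS}. We use the Phragm\'en--Lindel\"of principle in the following form: an entire function which is $O(e^{c|z|^2})$, and is bounded by $C_0$ on the sides of a sector of opening less than $\pi/2$, is bounded by $C_0$ in that sector.

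The function $h(z)=e^{\pi z^2/2}\varphi(z)$ satisfies $|h(t)|\leq C_0$ and $|h(t+is)|\leq C_0e^{\pi t^2/2}$ for some $C_0$. For $\varepsilon>0$ let $h_\varepsilon(z)=e^{i\pi\varepsilon z^2/4}h(z)$, so that
\[
|h_\varepsilon(t+is)|\leq C_0e^{\pi t(t-\varepsilon s)/2}.
\]
Thus $|h_\varepsilon|\leq C_0$ on the sector $0\leq t\leq\varepsilon s$, as well as on the real axis. The rest of the first quadrant is a sector of opening less than $\pi/2$, so $|h_\varepsilon|\leq C_0$ there too. Letting $\varepsilon\to0$ gives $|h|\leq C_0$ in the first quadrant. The same applies to $h(-z)$ and $\overline{h(\pm\bar z)}$. Hence $h$ is bounded, and it is constant by Liouville's theorem. \qed

\end{document}
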